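\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheoremstyle{colon}{\medskipamount}{\medskipamount}{\normalfont}{}{\bfseries}{:}{.5em}{}
\theoremstyle{colon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{pf}{\par\noindent{\bf Proof:}\ }{\ \rule{5pt}{5pt}\par\medskip}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Vol}{\operatorname{Vol}}

\begin{document}

\begin{center}
{\LARGE\bf Balanced and strong HKT metrics\\[1mm] via the Obata connection}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small\hspace{0.07\linewidth}
\begin{minipage}[t]{0.85\linewidth}
{\bf Abstract}\\
An HKT metric is called strong if its torsion 3-form $T$ is closed, and
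balanced if its Hermitian form is coclosed. Verbitsky proved that, on a compact
manifold of real dimension at least 12, a balanced HKT metric which is
cohomologous to a strong one is hyperk\"ahler. We give a short, elementary proof
which needs neither the assumption on the dimension nor the one on the cohomology
classes. It rests on one local identity: the quaternionic Hessian of an HKT
metric, taken with respect to the Obata connection, is a component of $dT$. The
theorem follows by applying Stokes' formula twice. The same computation gives
the description of balanced HKT metrics as quaternionic Calabi-Yau metrics.
\end{minipage}}

\tableofcontents

\section{Introduction}

HKT geometry has its source in supersymmetric sigma models (\cite{HP}), and it
has become the quaternionic counterpart of K\"ahler geometry.

Throughout this paper, $(M,I,J,K)$ is a {\bf hypercomplex manifold} of real
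dimension $4n$: the operators $I,J,K$ are integrable complex structures, and
$IJ=-JI=K$. A Riemannian metric $g$ preserved by all three is called
{\bf quaternionic Hermitian}. We put
\[
\omega_A(X,Y):=g(AX,Y)\quad (A=I,J,K),\qquad
\Omega:=\omega_J+\sqrt{-1}\,\omega_K\in\Lambda^{2,0}_I(M).
\]
The metric is {\bf hyperk\"ahler} if the three forms $\omega_A$ are closed,
{\bf HKT} if $\partial\Omega=0$, and {\bf balanced} if $d(\omega_I^{2n-1})=0$.

\begin{remark}\label{rem:T}
We shall use the HKT condition in its original form, which is equivalent to
$\partial\Omega=0$ (\cite{GP}): there is a 3-form $T$, the {\bf torsion}, such
that
\begin{equation}\label{eq:T}
d\omega_A(X,Y,Z)=T(AX,AY,AZ)\qquad\text{for } A=I,J,K.
\end{equation}
An HKT metric is {\bf strong} if $dT=0$. Since $T=\pm d^c\omega_I$, this is the
same as $dd^c\omega_I=0$.
\end{remark}

Let $M$ be compact, with a balanced HKT metric $h$ and a strong HKT metric $g$.
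Verbitsky (\cite[Theorem 5.11]{V}) showed that $h$ is hyperk\"ahler, provided
that $n\geq 3$ and the two metrics have the same class in
$H^2(\mathcal O_{(M,I)})$. Fusi and Gentili (\cite[Theorem 1.4]{FG}) later
showed that $g$ is hyperk\"ahler as soon as $M$ has any balanced quaternionic
Hermitian metric.

We prove both statements, the first one without its two provisos
(Theorem \ref{thm:main}). On the way we recover the other basic result of
\cite{V}, that an HKT metric is balanced exactly when $\Omega^n$ is holomorphic
(Theorem \ref{thm:CY}). The only facts of hypercomplex geometry which we take
from the literature are Remark \ref{rem:T} and the existence of the Obata
connection. The earlier proofs are compared with ours in
Subsection \ref{sub:earlier}.

\section{The Obata connection on an HKT manifold}

\subsection{The first derivative of the metric}

By \cite{Ob}, $M$ carries a unique torsion-free connection $\nabla$ with
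$\nabla I=\nabla J=\nabla K=0$, the {\bf Obata connection}. Since it has no
torsion,
\begin{equation}\label{eq:d}
d\eta(X_0,\dots,X_k)=\sum_{i}(-1)^i(\nabla_{X_i}\eta)(X_0,\dots,\widehat{X_i},\dots,X_k)
\end{equation}
for every $k$-form $\eta$. In particular, a quaternionic Hermitian metric with
$\nabla g=0$ is hyperk\"ahler.

To a tangent vector $Y$ we attach the bivectors
\[
\sigma_I(Y):=Y\wedge IY+JY\wedge KY,\qquad
\sigma_J(Y):=Y\wedge JY+KY\wedge IY.
\]
Inserting $U\wedge V$ into a form means inserting $U,V$ into two consecutive
slots.

\begin{lemma}\label{lem:first}
Let $g$ be an HKT metric. Then
\begin{equation}\label{eq:first}
(\nabla_Xg)(Y,Y)=T(IX,\sigma_I(Y))=T(JX,\sigma_J(Y)).
\end{equation}
\end{lemma}

\begin{pf}
The symmetric form $D_X:=\nabla_Xg$ is invariant under $I,J,K$, and
$(\nabla_X\omega_A)(U,V)=D_X(AU,V)$. In particular, $D_X(JY,IY)=0$. Hence
\eqref{eq:d} gives
\begin{align*}
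d\omega_I(X,Y,IY)&=D_X(Y,Y)-D_Y(X,Y)-D_{IY}(X,IY),\\
d\omega_J(KX,Y,IY)&=\phantom{D_X(Y,Y)}-D_Y(X,Y)-D_{IY}(X,IY).
\end{align*}
By \eqref{eq:T}, the left-hand sides are $T(IX,Y,IY)$ and $-T(IX,JY,KY)$.
Subtracting, we get $D_X(Y,Y)=T(IX,\sigma_I(Y))$. The other equality is
obtained by permuting $I,J,K$ cyclically.
\end{pf}

\subsection{The quaternionic Hessian of the metric}

Write $\nabla^2_{Z,Z}:=\nabla_Z\nabla_Z-\nabla_{\nabla_ZZ}$, and let $[X]$ stand
for the list $X,IX,JX,KX$.

\begin{definition}
The {\bf quaternionic Hessian} of a quaternionic Hermitian metric $g$ is
\[
Q_g(X,Y):=\sum_{Z\in[X]}(\nabla^2_{Z,Z}\,g)(Y,Y).
\]
\end{definition}

The following identity is the key to the paper.

\begin{proposition}\label{prop:key}
Let $g$ be an HKT metric. Then
\[
Q_g(X,Y)=Q_g(Y,X)=\tfrac12\,dT(\sigma_I(X),\sigma_I(Y)).
\]
In particular, $Q_g=0$ when $g$ is strong.
\end{proposition}

\begin{pf}
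Let $\eta$ be a 3-form and $A,B\in\{I,J\}$. By \eqref{eq:d},
\[
d\eta(U,AU,V,BV)=\sum_{Z=U,AU}(\nabla_Z\eta)(AZ,V,BV)
+\sum_{Z=V,BV}(\nabla_Z\eta)(BZ,U,AU).
\]
The bivector $\sigma_A(X)$ is a sum of two terms $U\wedge AU$, and the
corresponding vectors $U,AU$ make up $[X]$. Therefore
\begin{equation}\label{eq:deta}
d\eta(\sigma_A(X),\sigma_B(Y))=\sum_{Z\in[X]}(\nabla_Z\eta)(AZ,\sigma_B(Y))
+\sum_{Z\in[Y]}(\nabla_Z\eta)(BZ,\sigma_A(X)).
\end{equation}

{\bf Step 1:} Take $\eta=T$ and $A=B=I$. Since $I,J,K$ are parallel, we may
differentiate \eqref{eq:first} covariantly, which gives
$(\nabla_ZT)(IZ,\sigma_I(Y))=(\nabla^2_{Z,Z}g)(Y,Y)$. Thus \eqref{eq:deta} reads
\[
dT(\sigma_I(X),\sigma_I(Y))=Q_g(X,Y)+Q_g(Y,X).
\]

{\bf Step 2:} Take $\eta=d\omega_K$, $A=I$ and $B=J$. The operator $K$ changes
the sign of the bivectors $\sigma_I$ and $\sigma_J$, so \eqref{eq:T} and
\eqref{eq:first} give
\begin{align*}
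\eta(IZ,\sigma_J(Y))&=-T(JZ,\sigma_J(Y))=-(\nabla_Zg)(Y,Y),\\
\eta(JZ,\sigma_I(X))&=\phantom{-}T(IZ,\sigma_I(X))=\phantom{-}(\nabla_Zg)(X,X).
\end{align*}
Differentiate these relations as in Step 1. As $d\eta=0$, formula
\eqref{eq:deta} now reads
\[
0=-Q_g(X,Y)+Q_g(Y,X).
\]
The two steps together prove the proposition.
\end{pf}

\section{Balanced HKT manifolds}

\subsection{The derivative of the volume form}

From now on, $g$ and $h$ denote quaternionic Hermitian metrics, and
$e_1,\dots,e_{4n}$ and $f_1,\dots,f_{4n}$ are bases of a tangent space,
orthonormal for $g$ and for $h$ respectively. For a bilinear form $b$ we write
$\tr_hb:=\sum_ib(f_i,f_i)$, and likewise for $g$.

Consider the 1-form
\[
\tau_g(X):=\tr_g(\nabla_Xg)=\tr(g^{-1}\nabla_Xg).
\]
By the rule for differentiating a determinant,
$\nabla\Vol_g=\frac12\tau_g\otimes\Vol_g$. By the rule for differentiating an
inverse matrix,
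\[
(\nabla_X\tau_g)(X)=\tr_g(\nabla^2_{X,X}\,g)-|\nabla_Xg|_g^2 .
\]
Sum this over $X=f_i$. The bases $If_i$, $Jf_i$, $Kf_i$ are $h$-orthonormal as
well, so the result can be written as
\begin{equation}\label{eq:logdet}
\tr_h(\nabla\tau_g)+\sum_i|\nabla_{f_i}g|_g^2=\frac14\sum_{i,j}Q_g(f_i,e_j).
\end{equation}

\subsection{Balanced metrics}

Let $\omega:=h(I\cdot,\cdot)$. We use the usual expression for the trace of a
2-form $\xi$:
\begin{equation}\label{eq:trace}
\xi\wedge\omega^{2n-1}=\frac{(2n-1)!}{2}\sum_i\xi(f_i,If_i)\,\Vol_h .
\end{equation}

\begin{lemma}\label{lem:stokes}
Suppose that $M$ is compact and $h$ is balanced. Then
$\int_M\tr_h(\nabla\beta)\Vol_h=0$ for every 1-form $\beta$.
\end{lemma}

\begin{pf}
Put $\gamma:=-\beta\circ I$. By \eqref{eq:d},
$d\gamma(X,IX)=(\nabla_X\beta)(X)+(\nabla_{IX}\beta)(IX)$. By \eqref{eq:trace},
the integrand is then a constant multiple of
$d\gamma\wedge\omega^{2n-1}=d(\gamma\wedge\omega^{2n-1})$.
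\end{pf}

The equivalence of the last three conditions below is \cite[Theorem 4.8]{V}.
Only (ii) $\Rightarrow$ (i) is used in Section \ref{sec:strong}.

\begin{theorem}\label{thm:CY}
For an HKT metric $h$ with $(2,0)$-form $\Omega$, the following are equivalent:
\begin{description}
\item[(i)] $\tau_h=0$;
\item[(ii)] $h$ is balanced;
\item[(iii)] $\nabla(\Omega^n)=0$;
\item[(iv)] $\bar\partial(\Omega^n)=0$.
\end{description}
\end{theorem}

\begin{pf}
Take the trace of \eqref{eq:first}, applied to $h$. Since $Jf_i$ is an
orthonormal basis and $Kf_i=IJf_i$,
\[
\tau_h(X)=2\sum_iT(IX,f_i,If_i)=2\sum_id\omega(X,f_i,If_i).
\]
The form $d\omega\wedge\omega^{2n-1}$ has degree $4n+1$, hence vanishes.
Contracting it with $X$ and using \eqref{eq:trace}, we find
\[
-\iota_X\omega\wedge d(\omega^{2n-1})=\iota_Xd\omega\wedge\omega^{2n-1}
=\frac{(2n-1)!}{4}\,\tau_h(X)\Vol_h .
\]
Every covector has the form $\iota_X\omega$, so (i) $\Leftrightarrow$ (ii).

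The form $\Omega^n$ trivializes the line bundle $\Lambda^{2n,0}_I(M)$, which is
preserved by $\nabla$. Thus $\nabla(\Omega^n)=\lambda\otimes\Omega^n$ for a
complex 1-form $\lambda$. It is real, because $J$ is parallel and
$J\Omega=\overline\Omega$. As $\Omega^n\wedge\overline\Omega{}^n$ is a non-zero
constant multiple of $\Vol_h$, we get $\lambda=\frac14\tau_h$, and
(i) $\Leftrightarrow$ (iii). Finally, \eqref{eq:d} gives
$\bar\partial(\Omega^n)=\lambda^{0,1}\wedge\Omega^n$. This vanishes exactly when
$\lambda^{0,1}=0$, that is, when $\lambda=0$.
\end{pf}

\section{Strong HKT manifolds}\label{sec:strong}

\subsection{Strong HKT metrics in the presence of a balanced metric}

\begin{theorem}\label{thm:main}
Let $(M,I,J,K)$ be a compact hypercomplex manifold, $g$ a strong HKT metric on
$M$, and $h$ a balanced quaternionic Hermitian metric on $M$. Then
\begin{description}
\item[(i)] $g$ is hyperk\"ahler;
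\item[(ii)] if $h$ is HKT, then $h$ is hyperk\"ahler too.
\end{description}
\end{theorem}

\begin{pf}
{\bf Step 1:} By Proposition \ref{prop:key}, $Q_g=0$. Hence \eqref{eq:logdet}
becomes
\[
\tr_h(\nabla\tau_g)=-\sum_i|\nabla_{f_i}g|_g^2 .
\]
The left-hand side has zero integral by Lemma \ref{lem:stokes}. Therefore
$\nabla g=0$, which proves (i).

\smallskip

{\bf Step 2:} Let $h$ be HKT, and put $u:=\tr_gh$. Since $g$ is parallel,
$\nabla^2_{X,X}u=\tr_g(\nabla^2_{X,X}h)$. By Theorem \ref{thm:CY}, $\tau_h=0$.
Using first the symmetry of $Q_h$ (Proposition \ref{prop:key}), and then
\eqref{eq:logdet} with $g$ and $h$ interchanged, we obtain
\[
\tr_h(\nabla du)=\frac14\sum_{i,j}Q_h(f_i,e_j)=\frac14\sum_{i,j}Q_h(e_j,f_i)
=\sum_j|\nabla_{e_j}h|_h^2 .
\]
Again the left-hand side has zero integral by Lemma \ref{lem:stokes}. Therefore
$\nabla h=0$, which proves (ii).
\end{pf}

\begin{remark}
Part (ii) says that the $(2,0)$-form of the balanced HKT metric is closed. This
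is the conclusion of \cite[Theorem 5.11]{V}, now obtained for all $n\geq1$ and
with no relation between the classes of $g$ and $h$. Compactness is assumed
there as well, tacitly, since the proof integrates over $M$.
\end{remark}

\begin{remark}
Fix any quaternionic Hermitian metric $h$ on a compact hypercomplex manifold. By
Proposition \ref{prop:key}, each strong HKT metric solves the linear elliptic
equation $\sum_i\nabla^2_{f_i,f_i}g=0$. So the strong HKT metrics span a
finite-dimensional space, as asserted in \cite{V}.
\end{remark}

\subsection{Relation to earlier work}\label{sub:earlier}

The proof in \cite{V} integrates $dd^c\omega_I\wedge\omega_I$ against a closed
form built from the quaternionic Dolbeault complex. The sign of the integral is
controlled by hyperk\"ahler Hodge-Riemann relations, derived from Howe duality.
Its vanishing comes from the $\partial\partial_J$-lemma and from the local HKT
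potentials of \cite{BS}. None of these tools appears above.

Theorem \ref{thm:main} (i) is due to Fusi and Gentili (\cite{FG}). They show
that a non-hyperk\"ahler strong HKT metric makes the first quaternionic
Bott-Chern class semipositive and non-zero, and that such a class rules out
balanced metrics. Step 1 of our proof follows their idea of integrating a
semipositive form against the balanced metric. The simplification lies in the
source of the sign: once $Q_g=0$ is known, it is just the concavity of
$\log\det$, and no Chern-Ricci forms, Hodge star identities or cohomology
classes are involved. When $h$ is HKT, (i) can also be deduced from the
vanishing theorem of Ivanov and Papadopoulos (\cite{IPa}), which uses an
identity of Alexandrov and Ivanov (\cite{AI}); see \cite[Section 5]{IPe}.

These later results concern the strong metric, while the theorem of \cite{V}
concerns the balanced one. For cohomologous metrics, one can pass from the
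former to the latter through the $\partial\partial_J$-lemma and the uniqueness
theorem for the quaternionic Monge-Amp\`ere equation (\cite{AV}). Step 2 of our
proof replaces both, and it works for arbitrary classes. Its model is the
computation of the Laplacian of the trace in the second order estimate of Aubin
and Yau (\cite{Y}); for second order estimates in the quaternionic case, see
\cite{DS} and \cite{GV}.

Lemma \ref{lem:first} can be read off from the formula of Ivanov and Petkov for
the difference of the Obata and Bismut connections
(\cite[Proposition 3.1]{IPe}). They also take its trace to compute the derivative
of $\Omega^n$, as we do in Theorem \ref{thm:CY}. Lemma \ref{lem:stokes} is a
standard property of balanced metrics. We have not seen Proposition
\ref{prop:key} in this form, nor Theorem \ref{thm:main} (ii) without a
cohomological hypothesis.

\end{document}
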